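\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\paragraph}[1]{\par\vspace{0.15cm}\noindent{\bf #1}:}

\title{A Simpler Proof of the Contraction Theorem for Edge Connectivity\\ via Random Backward Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the main theorem of Ghaffari, Nowicki, and Thorup [SODA'20]: a simple graph with $n$ vertices, $m$ edges, and minimum degree $\delta$ can be contracted in $O(m\log n)$ time to $O(n/\delta)$ nodes and $O(n)$ edges so that, with high probability, every non-trivial $(2-\eps)$-minimum cut is preserved.

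The hard step of the original proof is counting the components of a random $2$-out subgraph. We avoid it by ordering the vertices at random and letting each vertex contract at most one edge, to a random \emph{earlier} neighbor. Counting the components then takes one line. Beyond the inequalities of Markov, Jensen, and Chernoff, the proof of the theorem uses no outside result.
\end{abstract}

\section{Introduction and Related Work}

The edge connectivity of a graph is the least number of edges that must be deleted to disconnect it. In a simple graph, a good way to compute it is to shrink the graph first. The cuts that isolate one vertex can be read off from the degrees, and all other nearly minimum cuts fit in a contraction with only $O(n)$ edges. Ghaffari, Nowicki, and Thorup~\cite{GNT20} showed how to find such a contraction in $O(m\log n)$ time, and this paper gives a simpler proof of their theorem. Section~\ref{s:related} reviews the known approaches, Section~\ref{s:results} says what we prove, and Section~\ref{s:nutshell} explains the idea and where its ingredients come from.

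\subsection{Related Work}\label{s:related}

Contractions of this kind have been obtained in three main ways.

(I) Kawarabayashi and Thorup~\cite{KT19} introduced them. They reach $\tilde O(n/\delta)$ nodes and $\tilde O(n)$ edges deterministically, by repeatedly finding cuts of low conductance. Henzinger, Rao, and Wang~\cite{HRW17} made this faster. Saranurak~\cite{Sar21}, and recently El-Hayek, Henzinger, and Zheng~\cite{EHZ26}, gave simple variants, which call an expander decomposition as a black box and take $m^{1+o(1)}$ time.

(II) Ghaffari, Nowicki, and Thorup~\cite{GNT20} reach $O(n/\delta)$ nodes and $O(n)$ edges. They contract two random edges at every vertex, reduce the number of edges in a second step, and combine $O(\log n)$ such trials by voting. Their central lemma says that a random $2$-out subgraph has $O(n/\delta)$ components. Its proof explores the subgraph in phases, bounds the probability that a phase dies out at each possible size, sums these bounds, and handles the dependence between phases by stochastic domination. Very recently, Chen and Chen~\cite{CC26} showed that a $2$-out contraction already has $O(n)$ edges in expectation. This makes the second step unnecessary, by way of a stronger theorem on $k$-out sampling that had been open since the work of Holm et al.~\cite{HKTZZ19}.

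(III) Apers et al.~\cite{AEGLMN22} introduced \emph{star contraction}, which is the closest relative of our process. They sample a set of centers, and every other vertex contracts an edge to a random adjacent center. The components are now easy to count. However, giving every vertex an adjacent center takes $\Theta((n\log n)/\delta)$ random centers, so the bound is weaker by a logarithmic factor.

For the minimum cut problem itself, recent preprints announce linear or almost linear running times~\cite{GH26,Pre26}. Our concern is the proof of the contraction theorem, and we claim no new running time.

\subsection{Our Results}\label{s:results}

We prove the main theorem of~\cite{GNT20} (Theorem~2.1 there, and Theorem~\ref{t:main} here) with the same bounds on time, nodes, edges, and error probability. Table~\ref{tab} compares the two proofs. As a supplement, we also recover the sequential bounds $O(m\log n)$ and $O(m+n\log^3 n)$ of~\cite{GNT20} for edge connectivity. We do not treat their distributed and parallel algorithms.

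\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Step & Proof in \cite[Section 2]{GNT20} & This paper\\
\hline
Few vertices & exploration process, binomial estimates, & the rank of a vertex among\\
 & stochastic domination, two tail bounds & its neighbors is uniform\\
\hline
One cut survives & a product over the vertices & a product over the vertices, Jensen\\
\hline
Few edges & sparse certificates or sampling (cited) & sampling (proved in one paragraph)\\
\hline
All cuts survive & voting, Karger's count of small cuts & voting, union bound over edges\\
\hline
\end{tabular}
\caption{What each step of the contraction theorem relies on.}\label{tab}
\end{table}

\subsection{Our Method, In a Nutshell}\label{s:nutshell}

Order the vertices at random, and let each vertex pick an edge to a random earlier neighbor. The picked edges point backward, so they form a forest, whose roots are the vertices that precede all their neighbors. A vertex of degree $d$ is such a root with probability $1/(d+1)$. Hence we expect at most $n/(\delta+1)$ trees.

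Once the order is fixed, the picks are independent, so the probability that they all avoid a given cut is a product over the vertices. The one obstacle is that a factor can be zero: all earlier neighbors of a vertex may lie across the cut. We therefore let a vertex with $k$ earlier neighbors abstain with probability $2^{-k}$. This at most doubles the expected number of trees, and it lets us bound the expected product by one application of Jensen's inequality.

\paragraph{Origin of the Ingredients} What is new here is the use of this forest for contraction, and its analysis in Section~\ref{s:vertices}. Counting the vertices that precede all their neighbors is the standard proof of the Caro--Wei bound on the independence number~\cite{Car79,Wei81,AS16}. Letting each vertex choose within a random part of its neighborhood, and conditioning on these parts to gain independence, is done in star contraction~\cite{AEGLMN22}, which was also applied there to streams of randomly ordered vertices. The overall plan is that of~\cite{GNT20}. So are the observation that no vertex has almost all its edges in a small cut, the uniform edge sampling, the voting, and the union bound over edges, which appears in their Section~4.2. The analysis of the edge sampling is that of Karger, Klein, and Tarjan~\cite{KKT95}, and the final count of nodes follows~\cite{KT19,GNT20}. We prove everything we use from these sources.

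\paragraph{Roadmap} Section~\ref{s:process} contains the whole proof of the contraction theorem. Section~\ref{s:sequential} derives the sequential algorithms and is not needed for that proof.

\section{Our Contraction Process}\label{s:process}

\paragraph{Basic Definitions and Notations} Throughout, $G=(V,E)$ is a simple graph with $n$ vertices, $m$ edges, minimum degree $\delta\ge1$, and edge connectivity $\lambda\le\delta$. We write $d(v)$ for the degree of $v$. A \emph{cut} is a partition of $V$ into two nonempty sides, and we also use the word for the set $C$ of edges between the sides. It is \emph{non-trivial} if each side has at least two vertices. Given $\eps\in(0,1]$, we call a cut \emph{small} if it is non-trivial and
\[
|C|\le\lambda+(1-\eps)\delta .
\]
Since $\lambda\le\delta$, every non-trivial cut of size at most $(2-\eps)\lambda$ is small, and every small cut has fewer than $2\delta$ edges.

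For $D\subseteq E$, the contraction $G/D$ is the multigraph whose nodes are the components of $(V,D)$ and whose edges are the edges of $G$ that join different components. It \emph{preserves} a cut $C$ if $C\cap D=\emptyset$. In that case each component lies within one side, so every edge of $C$ is an edge of $G/D$. As usual, drawing a uniform integer from a range of polynomial size takes constant time.

\subsection{Contraction Outline}

Our goal is the following theorem.

\begin{theorem}\label{t:main}
Fix constants $\eps\in(0,1]$ and $\gamma\ge1$. There is a randomized $O(m\log n)$-time algorithm that returns a contraction $\widehat G$ of $G$ with $O(n/\delta)$ nodes and $O(n)$ edges. With probability at least $1-n^{-\gamma}$, the contraction $\widehat G$ preserves all small cuts of $G$, and in particular all non-trivial cuts of size at most $(2-\eps)\lambda$.
\end{theorem}

The algorithm repeats a random contraction, which we call a \emph{trial}, with the following guarantee.

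\begin{theorem}\label{t:trial}
In $O(m)$ time, we can compute a random contraction of $G$ that has at most $8n$ edges in expectation and preserves any fixed small cut with probability at least $p=\frac12e^{-16/\eps}$.
\end{theorem}

A trial contracts a random forest $F$, which reduces the number of vertices (Section~\ref{s:vertices}), together with a uniform edge sample $R$, which reduces the number of edges (Section~\ref{s:edges}). Section~\ref{s:amplify} combines the trials.

\subsection{Reducing the number of vertices}\label{s:vertices}

\subsubsection{Random backward forests}

\begin{definition}\label{d:forest}
Order $V$ uniformly at random, and let $k(v)$ be the number of neighbors of $v$ that precede $v$. Given the order, each vertex $v$ acts independently. With probability $2^{-k(v)}$ it becomes a \emph{root}. Otherwise it picks one of its $k(v)$ edges to earlier neighbors uniformly at random. The set $F$ of picked edges is a \emph{random backward forest}.
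\end{definition}

A vertex with no earlier neighbor always becomes a root, so the rule is well defined. We can generate $F$ in $O(m)$ time, tossing $k(v)$ fair coins to decide whether $v$ is a root.

\subsubsection{Number of nodes after the contraction}

\begin{lemma}\label{l:nodes}
The expected number of components of $(V,F)$ is at most $2n/\delta$.
\end{lemma}

\begin{proof}
The earliest vertex of each component is a root. Since $G$ is simple, a vertex $v$ has $d(v)$ distinct neighbors, so $k(v)$ is uniform on $\{0,\dots,d(v)\}$. Hence $v$ is a root with probability $\frac{1}{d(v)+1}\sum_{k=0}^{d(v)}2^{-k}\le 2/\delta$.
\end{proof}

\subsubsection{Preserving a fixed small cut}

\begin{lemma}\label{l:cut}
For every small cut $C$, we have $\Pr[F\cap C=\emptyset]\ge e^{-16/\eps}$.
\end{lemma}

\begin{proof}
Let $v$ have $c_v$ neighbors across the cut and $s_v$ neighbors on its own side. As $C$ is non-trivial, moving $v$ to the other side gives another cut, so $|C|-c_v+s_v\ge\lambda$. Thus $s_v-c_v\ge-(1-\eps)\delta$, and adding $s_v+c_v\ge\delta$ gives
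\begin{equation}\label{e:side}
s_v\ge\eps\delta/2 .
\end{equation}

Among the neighbors that precede $v$, let $a_v$ lie across the cut and $b_v$ on the side of $v$, and put $X_v=a_v/(b_v+1)$. We claim that
\begin{equation}\label{e:vertex}
\Pr[\,v\text{ picks no edge of }C\mid\text{the order}\,]\ge e^{-2X_v}.
\end{equation}
If $b_v=0$, then $v$ is a root with probability $2^{-a_v}\ge e^{-2X_v}$. If $b_v\ge1$, then the probability in~\eqref{e:vertex} is at least $b_v/(a_v+b_v)=(1+a_v/b_v)^{-1}\ge e^{-a_v/b_v}\ge e^{-2X_v}$.

To compute $\E[X_v]$, condition on the relative order of $v$ and the $s_v$ neighbors on its side. This fixes $b_v$. Each neighbor across the cut is equally likely to fall in any of the $s_v+2$ gaps of that order, counting the two ends, and $b_v+1$ of these gaps precede $v$. So $a_v$ has conditional expectation $c_v(b_v+1)/(s_v+2)$, and by~\eqref{e:side},
\[
\E[X_v]=\frac{c_v}{s_v+2}\le\frac{2c_v}{\eps\delta}.
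\]
Since $\sum_v c_v=2|C|\le4\delta$, we get $\sum_v\E[X_v]\le8/\eps$. The vertices act independently given the order, so~\eqref{e:vertex} and Jensen's inequality yield
\[
\Pr[F\cap C=\emptyset]\ \ge\ \E\Big[e^{-2\sum_vX_v}\Big]\ \ge\ e^{-2\sum_v\E[X_v]}\ \ge\ e^{-16/\eps}.\qedhere
\]
\end{proof}

\subsection{Reducing the number of edges}\label{s:edges}

Let $R$ contain each edge of $G$ with probability $1/(4\delta)$, independently of the other edges and of $F$. The trial returns $G/(F\cup R)$.

\begin{proof}[Proof of Theorem~\ref{t:trial}]
Generating $F$ and $R$ and finding the components of $(V,F\cup R)$ takes $O(m)$ time. A small cut has fewer than $2\delta$ edges, so by a union bound $R$ avoids it with probability at least $1/2$. By Lemma~\ref{l:cut} and independence, $F\cup R$ avoids it with probability at least $p$.

To count the edges, start from $(V,F)$ and go through $E$ in a fixed order, revealing for each edge whether it is in $R$ and adding it if so. Call an edge \emph{open} if its ends lie in different components just before its turn. Every edge of $G/(F\cup R)$ is open. Whether an edge is open is decided before its own coin is tossed, so
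\[
\E[\#\text{open edges}]=4\delta\cdot\E[\#\text{open edges in }R].
\]
Each open edge in $R$ merges two components, so there are fewer such edges than components of $(V,F)$. By Lemma~\ref{l:nodes}, the right-hand side is at most $4\delta\cdot2n/\delta=8n$.
\end{proof}

\subsection{Amplifying success to all small cuts}\label{s:amplify}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Run $q=\lceil16(\gamma+2)(\ln n)/p\rceil$ independent trials. A trial with at most $B=16n/p$ edges casts one vote for each of its edges, and the other trials do not vote. Let $\widehat G=G/D$, where $D$ consists of the edges with fewer than $r=pq/4$ votes. This takes $O(qm)=O(m\log n)$ time.

\paragraph{The small cuts} Let $e$ be an edge of some small cut $C$. A trial preserves $C$ with probability at least $p$, and by Markov's inequality it has more than $B$ edges with probability at most $p/2$. So the trials vote for $e$ independently, each with probability at least $p/2$. The expected number of votes is $\mu\ge pq/2=2r$, and by the Chernoff bound,
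\[
\Pr[e\in D]\le e^{-\mu/8}\le e^{-pq/16}\le n^{-\gamma-2}.
\]
There are fewer than $n^2$ edges. Hence, with probability at least $1-n^{-\gamma}$, no edge of any small cut is in $D$, which means that all small cuts are preserved.

\paragraph{The number of edges} At most $qB$ votes are cast, and every edge of $\widehat G$ has at least $r$ of them. So $\widehat G$ has at most $qB/r=64n/p^2=O(n)$ edges.

\paragraph{The number of nodes} At most $n/\delta$ nodes of $\widehat G$ contain more than $\delta$ vertices of $G$. Since $G$ is simple, a node with $x$ vertices, where $1\le x\le\delta$, has degree at least $x(\delta-x+1)\ge\delta$. The degrees of $\widehat G$ sum to $O(n)$, so there are $O(n/\delta)$ such nodes as well.
\end{proof}

\section{Minimum Cut in the sequential model}\label{s:sequential}

We now check that the backward forest also supports the two sequential algorithms of~\cite{GNT20}. Only this section relies on earlier algorithms, namely the following three. Each takes a connected multigraph with $N$ nodes and $M$ edges.
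\begin{itemize}
\item Gabow~\cite{Gab95}: given $k$, in $O(kM\log N)$ time we can either find a minimum cut or certify that the edge connectivity is at least $k$.
\item Karger~\cite{Kar00}: in $O(M\log^3N)$ time we can find a minimum cut with high probability. For $N\le n$, error probability $n^{-\gamma}$ is reached in $O(M\log^3 n)$ time.
\item Nagamochi and Ibaraki~\cite{NI92}: given $k$, in $O(M)$ time we can find a spanning subgraph with at most $kN$ edges that contains at least $\min\{k,|C|\}$ edges of every cut $C$.
\end{itemize}
We assume that $G$ is connected, since this can be tested in $O(m)$ time.

\subsection{An $O(m\log n)$ Algorithm}

\begin{corollary}\label{c:first}
A minimum cut of a simple graph can be found in $O(m\log n)$ time, with high probability.
\end{corollary}

\begin{proof}
Compute $\widehat G$ by Theorem~\ref{t:main} with $\eps=1$. Every cut of $\widehat G$ is a cut of $G$. If $\lambda<\delta$, then the minimum cuts of $G$ are non-trivial, so with high probability they are cuts of $\widehat G$. We therefore return a minimum cut of $\widehat G$ if $\widehat G$ has a cut of size below $\delta$, and the edges at a vertex of degree $\delta$ otherwise. Gabow's algorithm with $k=\delta$ does this in $O(\delta n\log n)=O(m\log n)$ time.
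\end{proof}

\subsection{Faster Trials and an $O(m+n\log^3n)$ Algorithm}

For dense graphs, we run the trials without reading all the edges. The idea of skipping edges whose ends are already merged is taken from~\cite[Section~4.2]{GNT20}. The contraction there is faster than ours by almost a factor $\log n$ in the second term, which does not affect the final bound.

\begin{theorem}\label{t:dense}
A contraction as in Theorem~\ref{t:main} can be computed in $O(m+n\log^2n)$ time. Consequently, a minimum cut of a simple graph can be found in $O(m+n\log^3n)$ time, with high probability.
\end{theorem}

\begin{proof}
Take the subgraph of Nagamochi and Ibaraki with $k=2\delta$. Its cuts of size below $2\delta$ are exactly those of $G$, edge for edge, so it has the same $\delta$, the same $\lambda$, and the same small cuts. We work in this subgraph, and at the end we also contract all edges outside it, none of which lies in a small cut.

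\paragraph{One trial} Now $\E|R|\le n/2$. We generate $R$ in $O(n)$ expected time by drawing the geometrically distributed gaps between its elements, each in constant expected time~\cite{BF13}.

To generate $F$, order $V$ at random. Each vertex $v$ scans its neighbors in a fresh random order, produced one step at a time. It tosses a fair coin at each neighbor that precedes it in the order of $V$, and at the first head it picks that edge and stops. If no head appears, $v$ is a root. This gives the distribution of Definition~\ref{d:forest}. Given $k(v)=k$, the earlier neighbors split the full scan into $k+1$ stretches, each of expected length at most $(d(v)+1)/(k+1)$. Independently of these lengths, the $j$th stretch is reached with probability $2^{1-j}$. So $v$ takes at most $2(d(v)+1)/(k+1)$ steps in expectation, which averages to $O(\log n)$ over the uniform value of $k$.

Thus we can label the vertices by their components in $(V,F\cup R)$ in expected time at most $T$, for some $T=O(n\log n)$. We abandon a trial after time $4T/p$, and we now set $B=\lceil32n/p\rceil$. By Theorem~\ref{t:trial} and two uses of Markov's inequality, with probability at least $p/2$ a trial finishes, has at most $B$ edges, and preserves a given small cut. With $q$ and $r$ as before, all trials together take $O(n\log^2n)$ time.

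\paragraph{The voting} Go through the edges, maintaining the components formed by the edges contracted so far. If we relabel the smaller component at each merge, this costs $O(n\log n)$ in total and $O(1)$ per lookup. Skip an edge if its ends are already merged, and otherwise poll the trials. A finished trial votes for the edge if it gives the ends different labels and has so far cast fewer than $B$ votes. Contract the edge if it gets fewer than $r$ votes.

At most $qB/r=O(n)$ polled edges are kept and at most $n-1$ are contracted, so polling takes $O(nq)=O(n\log n)$ time. Only kept edges can remain in $\widehat G$, so $\widehat G$ has $O(n)$ edges, and hence $O(n/\delta)$ nodes as before. A finished trial with at most $B$ edges votes for each of its edges that is polled. So the Chernoff and union bounds of Section~\ref{s:amplify} apply unchanged, and all small cuts are preserved with probability at least $1-n^{-\gamma}$.

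For the second statement, argue as in Corollary~\ref{c:first}, running Karger's algorithm on $\widehat G$ in $O(n\log^3n)$ time.
\end{proof}

\end{document}
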